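\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\Ran}{\R_{\rm an}}
\newcommand{\Rae}{\R_{\rm an,exp}}
\newcommand{\MdR}{\mathrm M_{\rm dR}}
\newcommand{\En}{\operatorname{En}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

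\begin{document}

\title[Definable flat sections]{Definable flat sections of linear and non-abelian connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Kerz characterized the algebraic flat bundles all of whose flat sections are $\Rae$-definable. We extend their theorem to individual sections and arbitrary o-minimal structures, and we determine when a flat section defines the integers. We then prove its non-abelian version, which answers their question: a flat section of Simpson's relative de Rham moduli space is definable if and only if it has unitary monodromy eigenvalues on the vanishing cycles, if and only if its harmonic energy is bounded.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(\mathcal E,\nabla)$ be an algebraic flat bundle on a connected smooth complex variety $X$. By a {\it structure} we mean an expansion of the real field. Complex varieties are semi-algebraic spaces, so it makes sense to ask whether a map between subsets of varieties is definable, with parameters, in a given structure. If no structure is named, {\it definable} refers to $\Rae$. We call a map {\it o-minimal} if it is definable in some o-minimal structure. At the other extreme are the structures which define $\Z$, and therefore all Borel sets.

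Esnault and Kerz~\cite[Thm.~1.1]{EK25} show that all flat sections of $\mathcal E$ over definable open sets are definable exactly when $\nabla$ is regular singular and its monodromy eigenvalues at infinity are unitary. That these conditions are sufficient is a theorem of Bakker--Mullane~\cite[Thm.~1.2]{BM23}. Here the monodromies at infinity are those around the boundary components of a simple normal crossings compactification $\overline X$.

Our first result treats one section at a time, in all structures. Let $\sigma$ be a germ of a flat section. Its {\it branches} are the flat sections over connected open sets obtained from it by analytic continuation. Let $\mathcal E_\sigma\subset\mathcal E$ be the smallest algebraic flat subbundle containing $\sigma$, and let $\mathcal R_\sigma$ be the structure generated by the branches of $\sigma$ over semi-algebraic open sets.

\begin{thm}\label{thm:linear}
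{\rm (1)} The following are equivalent.
\begin{itemize}
\item[(a)] $\mathcal E_\sigma$ is regular singular with unitary monodromy eigenvalues at infinity.
\item[(b)] Every branch of $\sigma$ over a definable open set is definable.
\item[(c)] Every branch of $\sigma$ over a semi-algebraic open set is o-minimal.
\end{itemize}
{\rm (2)} If these conditions fail, then $\mathcal R_\sigma$ defines $\Z$, except in the following case: $\mathcal E_\sigma$ is regular singular, its monodromies at infinity are semisimple, and there is a real $q>1$ such that each of their eigenvalues is a root of unity times an integral power of $q$. In this case $\mathcal R_\sigma$ is a reduct of $(\Ran,\alpha^\Z)$ with $\alpha=\exp(4\pi^2/\log q)$, and it does not define $\Z$.
\end{thm}

\begin{rmks}
\begin{itemize}
\item[(1)] One recovers \cite[Thm.~1.1]{EK25} by applying (a)$\Leftrightarrow$(b) to a basis of flat germs. In (c) the structure may depend on the branch and need not contain $\Ran$.
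\item[(2)] The proof in~\cite{EK25} rests on multisummation and on the o-minimality theorem of~\cite{vdDS00}. Ours uses neither, nor the formal theory of irregular singularities.
\item[(3)] A single sector would not suffice in (c). The Borel sum of Euler's divergent series is o-minimal on a sector, by Padgett--Speissegger~\cite{PS25}.
\item[(4)] The shape of part (2) is modeled on Miller's classification of the trajectories of linear vector fields with constant coefficients~\cite{Mil11}.
\end{itemize}
\end{rmks}

Our main result is the non-linear version of the theorem of Esnault and Kerz. Let $Y\to X$ be a smooth projective morphism with connected fibers of dimension $n\ge1$, and fix a relatively ample line bundle $L$. Let $\MdR(Y/X)\to X$ be Simpson's moduli space of relative flat bundles of rank $r$, with its non-abelian Gauss-Manin connection. Esnault and Kerz ask which of its flat sections over definable open sets are definable~\cite[Question~1.3]{EK25}. They leave open whether all of them are, and they announce further work on the question. We know of no earlier answer.

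A flat section $s$ over $U\subset X$ is a locally constant family of semisimple local systems $\V_x$ on the fibers $Y_x$, $x\in U$. The {\it energy} $\En(\V_x)$ is, up to normalization, the squared $L^2$-norm of the Higgs field attached to $\V_x$, see Section~\ref{sec:remnab}.

\begin{thm}\label{thm:nonab}
Let $U\subset X$ be a definable open set and let $s\colon U\to\MdR(Y/X)$ be a flat section. The following are equivalent.
\begin{itemize}
\item[(a)] $s$ is definable.
\item[(b)] The function $x\mapsto\En(\V_x)$ is bounded on $U$.
\item[(c)] $s$ has unitary monodromy eigenvalues on the vanishing cycles.
\item[(d)] The structure $(\Rae,s)$ does not define $\Z$.
\end{itemize}
If $U$ is semi-algebraic, they are also equivalent to:
\begin{itemize}
\item[(e)] $s$ is o-minimal.
\end{itemize}
\end{thm}

For a family of curves of genus at least two, (c) refers to the loops which shrink to the nodes of the stable limits of $Y_x$ along definable paths in $U$. In general one first cuts the fibers down to curves, see Definition~\ref{def:van}. There is no condition on the rank, on the dimensions or on the singularities of the moduli space along $s$. We do not know whether (e) implies (a) when $U$ is not semi-algebraic. By (d) and Theorem~\ref{thm:facts}(1) it does if the o-minimal structure contains $\Ran$.

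Unitary local systems have energy zero, so they always give definable sections. On the other hand, non-definable flat sections exist as soon as a family of curves degenerates and $r\ge2$.

\begin{cor}\label{cor:curves}
Let $Y\to X$ be a family of curves of genus $g\ge2$. All flat sections of $\MdR(Y/X)$ over definable open sets are definable if and only if the closure of the image of $X$ in $\overline M_g$ consists of smooth curves (for $r\ge2$), respectively of curves of compact type (for $r=1$).
\end{cor}

Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear}, using two lemmas from Section~\ref{sec:remomin}. In Section~\ref{sec:reduc} we reduce Theorem~\ref{thm:nonab} to a local statement on stable curves with nodes $xy=t_\nu$. In Section~\ref{sec:glue} we show that {\it every} flat section is a meromorphic function of the base coordinates and of the matrices $t_\nu^{1\pm B_\nu}$, where $\exp(-2\pi iB_\nu)$ is the monodromy on the vanishing cycle. This takes the place of regularity. Expansions of this kind go back to Jimbo~\cite{Jim82} for Painlev\'e~VI, see also~\cite{GL18} for generic Fuchsian systems on $\mathbb P^1$. A non-unitary eigenvalue makes $t_\nu^{B_\nu}$ oscillate, but the oscillation could a priori be absorbed by isomorphisms of local systems. We exclude this by a positivity argument, based on Lemma~\ref{lem:orth}, and finish the proof in Section~\ref{sec:local}.

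\section{Reminder on o-minimal structures}\label{sec:remomin}

We freely use that in an o-minimal structure definable sets have finitely many connected components, curve selection holds, and bounded definable functions of one variable have one-sided limits~\cite{vdD98}. We also need the following results.

\begin{thm}\label{thm:facts}
\begin{itemize}
\item[(1)] {\rm (Speissegger~\cite{Spe99})} An o-minimal structure remains o-minimal when the real exponential function is adjoined.
\item[(2)] {\rm (Hieronymi~\cite[Thm.~1.3]{Hie10})} If $\alpha,\alpha'>1$ and $\log\alpha'/\log\alpha\notin\Q$, then a structure which defines $\alpha^\Z$ and $\alpha'^{\,\Z}$ defines $\Z$.
\item[(3)] {\rm (Miller~\cite{Mil05})} For $\alpha>1$ the structure $(\Ran,\alpha^\Z)$ is d-minimal. In particular it does not define $\Z$.
\end{itemize}
\end{thm}

For a complex square matrix $B$, let $H=H(B)$ be the matrix which acts by $\im\lambda$ on the generalized $\lambda$-eigenspace of $B$. It vanishes exactly when $\exp(2\pi iB)$ has unitary eigenvalues, and otherwise $\tr(H^2)>0$. We have
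\begin{equation}\label{eq:zB}
z^B=z^{B-iH}\,e^{-H\arg z}\,|z|^{iH}.
\end{equation}
As $B-iH$ has real eigenvalues, the first two factors are definable as long as $\arg z$ stays in a bounded interval, see~\cite[Lem.~3.2]{EK25}.

\smallskip

We now prove two lemmas, on growth and on oscillation. The first adapts the Wiman--Valiron method of rescaling at a point of maximum modulus, see~\cite{Hay74}.

\begin{lem}\label{lem:growth}
Let $f$ be a holomorphic function on an open sector $S\subset\C^\times$ with vertex $0$, definable in a structure which does not define $\Z$. Then on every closed subsector $S'\subset S$ of smaller radius we have $f(z)=O(|z|^{-N})$ for some $N$.
\end{lem}

\begin{proof}
Assume $f\not\equiv0$. Choose $\eta\in(0,1)$ such that $f_z(\zeta)=f(z+\eta z\zeta)$ is defined for $z\in S'$ and $|\zeta|\le4$. Put $m_z(\rho)=\max_{|\zeta|\le\rho}|f_z(\zeta)|$. Since $m_{(1-\eta)z}(1)\le m_z(2)$, the lemma follows by iteration if $m_z(2)/m_z(1)$ is bounded on $S'$. Suppose it is not.

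By the three circles theorem $u\mapsto\log m_z(e^u)$ is convex. Let $a(u)$ be its right derivative. Given an integer $k\ge1$, we can choose $z$ with $a(\log2)>2k(k+1)/\log(3/2)$. Put $u_0=\log2$ and $u_{j+1}=u_j+2k/a(u_j)$. As long as $a(u_{j+1})>(1+1/k)a(u_j)$, the steps decrease geometrically and their sum is less than $\log(3/2)$. As $a(\log3)$ is finite, we reach an index $j$ with
\[
u_{j+1}<\log3,\qquad a(u_{j+1})\le(1+1/k)a,\qquad\text{where }a=a(u_j).
\]
Let $\zeta_0$ be a point where $|f_z|$ is maximal on the circle $\log|\zeta|=u_j+k/a$. By convexity the function
\[
g(w)=e^{-w}f_z(\zeta_0e^{w/a})/f_z(\zeta_0)
\]
satisfies $|g(w)|\le e$ for $|w|\le k$, and $g(0)=1$. So by Cauchy's estimate $g\to1$ locally uniformly as $k\to\infty$. Also $a\to\infty$. Substituting $a\log(1+w/a)$ for $w$, we see that $e^w$ is a locally uniform limit of members of the family
\[
F_{c,d}(w)=f(c+dw)/f(c),\qquad c\in S,\ f(c)\ne0,\ d\in\C.
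\]
Consequently $v=e^w$ holds if and only if for every $\epsilon>0$ some $F=F_{c,d}$ is defined on the disc of radius $|w|+1$, satisfies $|F'-F|<\epsilon$ there, and has $|F(w)-v|<\epsilon$. For the `if' part, integrate $(Fe^{-w})'$ and use $F(0)=1$. Thus the structure defines the complex exponential function and hence $\Z$, a contradiction.
\end{proof}

Let $\sN$ be the ring of germs at $\tau=0^+$ of functions $F=\varphi(m_1,\ldots,m_l)$, where $\varphi$ is a convergent complex power series and $m_j=\tau^{\lambda_j}(\log\tau)^{k_j}$ with $\re\lambda_j>0$ and $k_j\in\Z_{\ge0}$. Such a germ has a convergent expansion
\begin{equation}\label{eq:exp}
F=\sum_\lambda\tau^\lambda p_\lambda(\log\tau)
\end{equation}
with polynomials $p_\lambda$. For each integer $N$, only finitely many terms have $\re\lambda\le N$, and the sum of the others is $O(\tau^N)$. We use the following observation.
\begin{quote}
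$(\ast)$ \ Let $\beta_1,\ldots,\beta_l$ be distinct real numbers and let $g_1,\ldots,g_l$ be complex valued germs definable in one o-minimal structure. If $\sum_jg_j\tau^{i\beta_j}=O(\tau^N)$, then $g_j=O(\tau^N)$ for all $j$.
\end{quote}
Indeed, otherwise $g=\max_j|g_j|$ satisfies $g/\tau^N\to\infty$. The limits $c_j$ of $g_j/g$ are not all zero, and $\sum_jc_j\tau^{i\beta_j}\to0$. But the mean square of this sum with respect to $\log\tau$ is $\sum_j|c_j|^2>0$.

Applying $(\ast)$ in $\R_{\exp}$ to the truncations of~\eqref{eq:exp}, we see that if $F\in\sN$ is $O(\tau^N)$ for all $N$, then all $p_\lambda$ vanish and $F=0$. In particular the expansion is unique. Ordering the exponents lexicographically by $(\re\lambda,\im\lambda)$ shows that $\sN$ is a domain. For $u\in\R$ we obtain a ring automorphism of $\sN$,
\[
F\mapsto F^u=\varphi(e^{iu\im\lambda_1}m_1,\ldots,e^{iu\im\lambda_l}m_l)=\sum_\lambda e^{iu\im\lambda}\tau^\lambda p_\lambda(\log\tau).
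\]
It commutes with the substitution of germs tending to $0$ into convergent power series.

\begin{lem}\label{lem:osc}
Let $F_1,F_2\in\sN$ and assume that $F_1=fF_2$ for an o-minimal germ $f$. Then $F_1^uF_2=F_1F_2^u$ for all $u\in\R$.
\end{lem}

\begin{proof}
Exchanging $F_1$ and $F_2$ and inverting $f$ if necessary, we may assume $|f|\le1$. By Theorem~\ref{thm:facts}(1), $f$ is definable in an o-minimal expansion of $\R_{\exp}$. Truncating $F_1$ and $F_2$ at $\re\lambda\le N$ gives finitely many germs $g_\beta$, definable in this structure, with
\[
0=F_1-fF_2=\sum_\beta g_\beta\tau^{i\beta}+O(\tau^N),\qquad
F_1^u-fF_2^u=\sum_\beta e^{iu\beta}g_\beta\tau^{i\beta}+O(\tau^N).
\]
By $(\ast)$ we get $F_1^u-fF_2^u=O(\tau^N)$. Multiplying by the bounded germ $F_2$ shows that $F_1^uF_2-F_1F_2^u\in\sN$ is $O(\tau^N)$ for all $N$. So it vanishes.
\end{proof}

\section{Reminder on non-abelian cohomology}\label{sec:remnab}

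The space $\MdR(Y/X)$ is constructed in~\cite[Thm.~6.13]{Sim94}. It is quasi-projective over $X$, and its points over $x$ are the isomorphism classes of semisimple local systems of rank $r$ on $Y_x$. If $Z$ is an $X$-scheme of finite type, a vector bundle of rank $r$ on $Y\times_XZ$ with a flat connection relative to $Z$ has a classifying morphism $Z\to\MdR(Y/X)$. It sends a point to the class $[E]$ of the semisimplification of the flat bundle $E$ on the fiber. The moduli space is universal with this property, so pullback along an $X$-morphism $Y'\to Y$ induces a morphism of moduli spaces.

A section over an open set is flat for the Gauss-Manin connection if and only if the classes $[\V_x]$ are constant in local topological trivializations of $Y\to X$, see~\cite[Sec.~8]{Sim97}.

Let $\V$ be a semisimple local system on $Y_x$, and let $\omega$ be a K\"ahler form in the class $c_1(L)$. A hermitian metric on the associated flat bundle gives a decomposition $\nabla=D+\psi$, with $D$ unitary and $\psi$ self-adjoint. Write $\psi=\theta+\theta^*$ with $\theta$ of type $(1,0)$. We set
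\[
\En(\V)=\inf\int_{Y_x}i\tr(\theta\wedge\theta^*)\wedge\omega^{n-1},
\]
where the infimum is over all metrics. The integral is a positive constant, depending only on $n$, times $\|\psi\|^2_{L^2}$. On a curve it depends only on the conformal structure.

By Corlette's theorem $\V$ has a pluriharmonic metric, that is, one with $D\theta=0$, and every such metric attains the infimum, see~\cite{Cor88} and~\cite[Sec.~1]{Sim92}. For this metric $\theta$ is the Higgs field and the form $i\tr(\theta\wedge\theta^*)$ is closed. Pluriharmonicity is preserved by pullback. So the energy of the pullback of $\V$ to a smooth projective curve mapping to $Y_x$ is the pairing of this closed form with the homology class of the curve.

\section{Linear case}\label{sec:linear}

In this section we prove Theorem~\ref{thm:linear}. Let $\W$ be the local system spanned by the branches of $\sigma$.

Near a general point of a component $D$ of $\overline X\setminus X$, choose \'etale coordinates $z_1,\ldots,z_d$ with $D=\{z_1=0\}$, and an algebraic frame of $\mathcal E$ off $D$. Small polysectors in these coordinates are semi-algebraic. On such a polysector let $\mathcal Y$ be a matrix whose columns are branches of $\sigma$ forming a basis of $\W$. Its continuation around $D$ is $\mathcal Y\exp(2\pi iB)$ for some matrix $B$, so
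\begin{equation}\label{eq:Y}
\mathcal Y=\tilde{\mathcal Y}\,z_1^B
\end{equation}
with $\tilde{\mathcal Y}$ single valued.

\begin{prop}\label{prop:regular}
Assume that each branch of $\sigma$ over a semi-algebraic open set is definable in some structure which does not define $\Z$. Then $\tilde{\mathcal Y}$ is meromorphic, and $\mathcal E_\sigma$ is regular singular with local system $\W$.
\end{prop}

\begin{proof}
Fix $(z_2,\ldots,z_d)$ and apply Lemma~\ref{lem:growth} on finitely many sectors covering the punctured disc. It follows that $\tilde{\mathcal Y}$ has moderate growth, hence is meromorphic, as a function of $z_1$. As in~\cite[Sec.~4]{EK25}, we can choose $(z_2,\ldots,z_d)$ outside the zero sets of the countably many non-zero Laurent coefficients of $\tilde{\mathcal Y}$. Hence $\tilde{\mathcal Y}$ is meromorphic.

Let $\mathcal F$ be the regular singular flat bundle with local system $\W$~\cite[Thm.~II.5.9]{Del70}. In a frame of Deligne's extension of $\mathcal F$, the holomorphic inclusion $j\colon\mathcal F\to\mathcal E$ has matrix $\tilde{\mathcal Y}$. Extend $\mathcal Hom(\mathcal F,\mathcal E)$ to a reflexive coherent sheaf on $\overline X$. By the identity theorem, $j$ is a holomorphic section of a twist of this sheaf by a multiple of the boundary, away from a subset of codimension two. It extends by reflexivity and is algebraic by GAGA. Every algebraic flat subbundle containing $\sigma$ contains $\W$, so $j(\mathcal F)=\mathcal E_\sigma$.
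\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(1) The implication (a)$\Rightarrow$(b) is~\cite[Thm.~1.2]{BM23}, and (b)$\Rightarrow$(c) is clear. Assume (c). Then Proposition~\ref{prop:regular} applies. Restrict~\eqref{eq:Y} to a ray $z_1=\tau>0$, with $z_2,\ldots,z_d$ fixed. For a large integer $N$ the entries of $\tau^N\mathcal Y$ are o-minimal and lie in $\sN$. Lemma~\ref{lem:osc} with $F_2=1$ gives
\[
\tau^N\mathcal Y=(\tau^N\mathcal Y)^u=\tau^N\mathcal Y\,e^{iuH(B)}\qquad\text{for all }u\in\R.
\]
The columns of $\mathcal Y$ are independent, so $H(B)=0$. This proves (a).

\smallskip

(2) Assume that (a) fails and that $\mathcal R_\sigma$ does not define $\Z$. Again Proposition~\ref{prop:regular} applies, and we work on a ray as above. Let $Bv=\lambda v$ with $v\ne0$. A non-zero coordinate of $\mathcal Yv$ has the form $f=\tau^\lambda h(\tau)$, with $h$ meromorphic of some order $k$ at $0$. For $x>0$ we have
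\[
\lim_{\tau\to0}f(x\tau)/f(\tau)=x^{\lambda+k}.
\]
So $\mathcal R_\sigma$ defines the functions $x^{\re\lambda}$ and $x^{i\im\lambda}$. Since (a) fails, for some boundary component some eigenvalue has imaginary part $\beta\ne0$. Thus $\mathcal R_\sigma$ defines the infinite cyclic group $\Gamma=\{x>0\mid x^{i\beta}=1\}$. By Theorem~\ref{thm:facts}(2), all eigenvalues $\lambda$ for all boundary components lie in $\Q+i\beta\Q$. There are finitely many of them, so a number $q$ as in the theorem exists.

Suppose that $B$ is not semisimple, and choose $v,v'$ with $Bv=\lambda v$ and $Bv'=\lambda v'+v$, $v\ne0$. The coordinate of $\mathcal Yv'$ corresponding to $f$, divided by $f$, is the sum of $\log\tau$ and a meromorphic function. Subtracting the polar part of the latter gives an $\mathcal R_\sigma$-definable germ $g$ with $\lim_{\tau\to0}(g(x\tau)-g(\tau))=\log x$. Then $\mathcal R_\sigma$ defines $\log\Gamma$ and hence $\Z$, a contradiction. So we are in the exceptional case.

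Conversely, in the exceptional case put $\beta=(\log q)/2\pi$. The function $x^{i\beta}$ is invariant under $x\mapsto\alpha x$, so it is definable in $(\Ran,\alpha^\Z)$. We now argue as Bakker and Mullane do. On a small polysector at any point of $\overline X$, a basis of flat sections of $\mathcal E_\sigma$ is the product of a frame of Deligne's extension with $z_1^{B_1}\cdots z_l^{B_l}$. Here the $B_j$ are semisimple with eigenvalues in $\Q+i\beta\Z$. By~\eqref{eq:zB} this basis is definable in $(\Ran,\alpha^\Z)$. Finitely many such polysectors cover $X$, and a semi-algebraic set meets each of them in finitely many components. So $\mathcal R_\sigma$ is a reduct of $(\Ran,\alpha^\Z)$, and we conclude by Theorem~\ref{thm:facts}(3).
\end{proof}

\section{Reduction to curves and sectors}\label{sec:reduc}

In this section we make condition (c) of Theorem~\ref{thm:nonab} precise, and we deduce the theorem and its corollary from a local statement.

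A {\it stable slice} of $Y/X$ over a non-empty affine open set $X'\subset X$ consists of the following data.
\begin{itemize}
\item A smooth family $C\to X'$ of curves of genus $g\ge2$, cut out in $Y_{X'}\times\mathbb P^1$ by $n$ sections of a very ample power of $L\boxtimes\sO(1)$. If $Y/X$ is itself a family of curves of genus at least two, we also allow $C=Y_{X'}$.
\item A smooth projective variety $\overline T$, an open set $T\subset\overline T$ with simple normal crossings complement, a surjective morphism $p\colon T\to X'$, and a family of stable curves $\overline C\to\overline T$ extending $C\times_{X'}T$.
\end{itemize}
Every point of $X$ has a neighborhood with a stable slice. Indeed, $C$ exists by Bertini's theorem, the factor $\mathbb P^1$ serving only to make the genus large. The stack $\overline{\mathcal M}_g$ has a finite cover by a projective scheme, see~\cite[Ch.~XII and XIV]{ACG11}. Pull this cover back to $X'$, resolve a dominating component, and compactify so that the map to the cover extends.

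By the Lefschetz theorem $\pi_1(C_x)\to\pi_1(Y_x)$ is surjective. Hence the restriction morphism
\begin{equation}\label{eq:res}
\MdR(Y_{X'}/X')\longrightarrow\mathrm M:=\MdR(C/X')
\end{equation}
is injective on points. It preserves flat sections, and by Section~\ref{sec:remnab} it multiplies the energy by a positive constant.

\begin{defn}\label{def:van}
A flat section $s$ over $U$ has {\it unitary monodromy eigenvalues on the vanishing cycles} of a stable slice if the following holds. Let $c\colon[0,1)\to\overline T$ be a continuous definable path with $c(\tau)\in p^{-1}(U)$ for $\tau>0$. Then for small $\tau>0$, the monodromy of $\V_{p(c(\tau))}$ along the vanishing cycle in $\overline C_{c(\tau)}$ of each node of $\overline C_{c(0)}$ has eigenvalues of absolute value one.
\end{defn}

Condition (c) of Theorem~\ref{thm:nonab} asks this for all stable slices. The proof shows that it suffices to test finitely many slices whose open sets $X'$ cover $X$.

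\smallskip

Fix a stable slice and a point $b_0\in\overline T$. Choose \'etale coordinates $z=(z_1,\ldots,z_d)$ centered at $b_0$, in which $\overline T\setminus T$ is the zero set of $h=z_1\cdots z_l$, where $l\ge0$. Let $\Delta$ be a small polydisc around $b_0$. Let $S\subset\Delta\cap T$ be a polysector, given by restricting each of $z_1,\ldots,z_l$ to an open sector of opening less than $2\pi$. It is contractible and semi-algebraic. Let $\V$ be a local system of rank $r$ on $\overline C_S$ whose restrictions $\V_b$ to the fibers are semisimple, and define $s\colon S\to\mathrm M$ by $s(b)=[\V_b]$. We index the nodes of $\overline C_{b_0}$ by $\nu$ and denote their vanishing cycles by $\gamma_\nu$.

\begin{thm}\label{thm:local}
\begin{itemize}
\item[(1)] If $\V$ has unitary monodromy eigenvalues along all $\gamma_\nu$, then after shrinking $\Delta$ the map $s$ is definable and $\En(\V_b)$ is bounded on $S$.
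\item[(2)] Otherwise, let $c\colon(0,1)\to S$ be a continuous definable path tending to $b_0$ as $\tau\to0$. Then $\En(\V_{c(\tau)})\to\infty$, and $(\Rae,s\circ c)$ defines $\Z$. If $c$ is semi-algebraic, then $s\circ c$ is not o-minimal.
\end{itemize}
\end{thm}

The proof is given in Section~\ref{sec:local}.

\begin{proof}[Proof of Theorem~\ref{thm:nonab}]
Assume the condition of Definition~\ref{def:van} for finitely many slices covering $X$. We show (a) and (b); then (d) and (e) follow from (a). As $p$ is surjective and~\eqref{eq:res} is injective, it suffices to show for each slice that the induced map $p^{-1}(U)\to\mathrm M$ is definable with bounded energy. As $\overline T$ is compact, we may work near a point $b_0$.

Cover $\Delta\cap T$ by finitely many polysectors $S$. Each set $p^{-1}(U)\cap S$ has finitely many connected components $V$, and they are definable. Since $S$ is contractible, our map is induced on $V$ by a local system on $\overline C_S$. If $b_0\notin\overline V$, we get rid of $V$ by shrinking $\Delta$. If $b_0\in\overline V$, then curve selection shows that Theorem~\ref{thm:local}(1) applies.

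Now assume that the condition fails for some slice and some path $c$, and put $b_0=c(0)$. For small $\tau>0$ the path stays in one of the components $V$ above. By Theorem~\ref{thm:local}(2), conditions (b) and (d) fail, and so does (a). If $U$ is semi-algebraic, then so is $V$, and we can replace $c$ by a semi-algebraic path in $V$ tending to $b_0$. Hence (e) fails as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
We use slices with $C=Y_{X'}$. The closure in question is the image of $\overline T$. If no nodes occur, condition (c) is empty. If $r=1$ and all nodes are separating, it holds because the vanishing cycles are homologous to zero.

Conversely, let $\overline C_{b_0}$ have a node, non-separating if $r=1$. Choose a semi-algebraic path $c$ in $T$ tending to $b_0$. Since $X$ has a finite cover by simply connected semi-algebraic open sets, one of them, say $U$, contains $p(c(\tau))$ for all small $\tau$. Every semisimple local system on a fiber over $U$ extends to a flat section over $U$. For $r=1$, take a character with values in $\R_{>0}$ which is non-trivial on the vanishing cycle. For $r\ge2$, take the sum of a trivial representation and a lift to $\mathrm{SL}_2(\R)$ of a uniformizing representation. By stability the vanishing cycle is not contractible, so its image in $\mathrm{SL}_2(\R)$ is hyperbolic. In both cases (c) fails.
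\end{proof}

\section{Gluing at the nodes}\label{sec:glue}

We keep the notation of Theorem~\ref{thm:local} and shrink $\Delta$ whenever necessary. The nodes have disjoint neighborhoods in $\overline C_\Delta$ of the form
\[
N_\nu=\{(x,y,b)\mid |x|<2,\ |y|<2,\ b\in\Delta,\ xy=t_\nu(b)\},
\]
where $t_\nu$ is holomorphic, $t_\nu(b_0)=0$ and $|t_\nu|<1$. As $t_\nu$ has no zero on $\Delta\cap T$, it is a unit times a monomial in $z_1,\ldots,z_l$. Fix a branch of $\log t_\nu$ on $S$. It is definable, and its imaginary part $\arg t_\nu$ is bounded. We orient $\gamma_\nu$ as the circle $|x|=1$.

Let $\Sigma\subset\overline C_\Delta$ be the complement of the sets $\{|x|\le1,|y|\le1\}\subset N_\nu$. It meets $N_\nu$ in the two {\it collars} $\{1<|x|<2\}\times\Delta$ and $\{1<|y|<2\}\times\Delta$. By Ehresmann's theorem for manifolds with boundary, $\Sigma\to\Delta$ is topologically trivial. So the restriction of $\V$ to $\Sigma_S$ extends to $\Sigma$. Let $\mathcal V$ be the associated holomorphic flat bundle on $\Sigma$.

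The space $N_{\nu,S}$ is homotopy equivalent to $\gamma_\nu$. Write the monodromy of $\V$ along $\gamma_\nu$ as $\exp(-2\pi iB_\nu)$, where $B_\nu$ is upper triangular and its eigenvalues have real part in $[0,1)$. Put $H_\nu=H(B_\nu)$. On $N_{\nu,S}$ the bundle $\V\otimes\sO$ has frames $\mathbf e_\nu$ and $\mathbf e'_\nu=\mathbf e_\nu t_\nu^{-B_\nu}$ in which the connection is
\[
d+B_\nu\frac{dx}x,\qquad\text{respectively}\qquad d-B_\nu\frac{dy}y.
\]
These two models are defined on the $x$-collar, respectively the $y$-collar, over all of $\Delta$, and $S\subset\Delta$ is a homotopy equivalence. So $\mathbf e_\nu$ extends to a frame of $\mathcal V$ on the $x$-collar and $\mathbf e_\nu'$ to a frame of $\mathcal V$ on the $y$-collar, with the same connection matrices.

Let $b\in\Delta\cap T$, and let $G=(G_\nu)$ be a tuple of invertible matrices with $G_\nu B_\nu=B_\nu G_\nu$. We define a flat bundle $E(b,G)$ on $\overline C_b$ by gluing the bundles $(\sO^r,d+B_\nu\,dx/x)$ on the annuli $N_{\nu,b}$ to $\mathcal V|_{\Sigma_b}$, by means of
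\begin{equation}\label{eq:glue}
v\mapsto\mathbf e_\nu v\ \text{ on the $x$-collar},\qquad v\mapsto\mathbf e'_\nu G_\nu v\ \text{ on the $y$-collar}.
\end{equation}
These maps are flat because $dx/x=-dy/y$ on the fiber. For $b\in S$ and $G=t^B:=(t_\nu(b)^{B_\nu})_\nu$ we recover $\V_b\otimes\sO$. Consider the point
\[
w(b,G)=\big(z(b),\ (t_\nu(b)G_\nu)_\nu,\ (t_\nu(b)G_\nu^{-1})_\nu\big)
\]
of a complex vector space, which we identify with $\C^k$.

\begin{prop}\label{prop:mero}
There are a neighborhood $\Omega$ of $0\in\C^k$, a holomorphic map $\iota\colon\Omega\to\C^N$, a locally closed algebraic subset $Z\subset\C^N$ and a morphism $\mu\colon Z\to\mathrm M$ with the following property. If $w=w(b,G)$ lies in $\Omega$, then $\iota(w)\in Z$ and
\[
[E(b,G)]=\mu(\iota(w)).
\]
\end{prop}

The idea of extending bundles across a node by means of a pair of matrices appears in Faltings' work~\cite{Fal96}. We do not need the extension to be flat over the base, and for this reason no condition on the $B_\nu$ arises.

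\begin{proof}
The points $w(b,G)$ are the triples $(z(b),P,Q)$ with
\[
h(b)\ne0,\qquad P_\nu Q_\nu=t_\nu(b)^2,\qquad P_\nu B_\nu=B_\nu P_\nu.
\]
Let $W$ be the closure of this set in the part of $\C^k$ lying over $\Delta$. It is an analytic subset, which we give the reduced structure. Taking $G=1$ shows that $0\in W$. The $t_\nu$ are non-zero divisors on $W$, and by flatness also on $\overline C_W$.

Drop the index $\nu$, and put $G=P/t$, so that $G^{-1}=Q/t$. On $N_{\nu,W}$ consider the coherent sheaf
\[
\mathcal F_\nu=x\,\sO^r+y\,G^{-1}\sO^r\ \subset\ t^{-1}\sO^r.
\]
Where $x\ne0$ we have $yG^{-1}=Q/x$, so $\mathcal F_\nu=\sO^r$. Where $y\ne0$ we have $xG=P/y$, so $G\mathcal F_\nu=\sO^r$. Hence~\eqref{eq:glue} glues the $\mathcal F_\nu$ and the pullback of $\mathcal V$ to a coherent analytic sheaf $\mathcal F$ on $\overline C_W$. The relative dualizing sheaf is generated on $N_{\nu,W}$ by $dx/x=-dy/y$, and the operator $x\partial_x-y\partial_y+B$ preserves $\mathcal F_\nu$. So we obtain a relative connection
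\[
\nabla\colon\mathcal F\to\mathcal F\otimes\omega_{\overline C_W/W}.
\]
Over $\{h\ne0\}$ the sheaf $\mathcal F$ is locally free of rank $r$, and its fiber over $w(b,G)$ is $E(b,G)$.

Let $A=\sO_{W,0}$. Let $\operatorname{Spec}R\subset\overline T$ be an affine neighborhood of $b_0$ on which $h$ is an equation for $\overline T\setminus T$. We apply the relative GAGA theorem to the projective $A$-scheme $\overline C_A$, see~\cite{GR58} and~\cite[App.~C]{AT19}. It says that analytification is an equivalence between coherent sheaves on $\overline C_A$ and germs of coherent analytic sheaves on $\overline C_W$ along the fiber over $0$. A connection is given by an $\sO$-linear map on the sheaf of relative principal parts of order one. So both $\mathcal F$ and $\nabla$ come from $\overline C_A$.

The sheaves $\sO/\mathrm{Fitt}_r(\mathcal F)$ and $\mathrm{Fitt}_{r-1}(\mathcal F)$ are supported on $\{h=0\}$. By the Nullstellensatz a power of $h$ kills them near the compact fiber over $0$, and hence on $\overline C_A$. So the algebraic sheaf is locally free of rank $r$ over $A[1/h]$.

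The pair $(\mathcal F,\nabla)$ and this last property descend to a finitely generated $R$-subalgebra $A'\subset A$. Choose generators of $A'$ as a $\C$-algebra. They embed $\operatorname{Spec}A'$ into some $\C^N$, and lifting them to convergent power series on $\C^k$ defines $\iota$. Let $Z=\operatorname{Spec}A'[1/h]$, a scheme over $T$ and hence over $X'$, and let $\mu$ be the classifying morphism. Near $0$ the map $\iota$ sends $W$ to $\operatorname{Spec}A'$, and it pulls the descended pair back to $(\mathcal F,\nabla)$ on a neighborhood of the fiber over $0$. By properness this neighborhood contains $\overline C_{W\cap\Omega}$ if $\Omega$ is small.
\end{proof}

Let $K$ be the compact torus of tuples $g=(g_\nu)$ such that $g_\nu$ acts on each generalized eigenspace of $B_\nu$ by a scalar of absolute value one. Write $K=\exp(i\mathfrak k)$, where $\mathfrak k$ consists of the tuples acting by real scalars. The eigenvalues of $1\pm B_\nu$ have positive real part and $\arg t_\nu$ is bounded. Hence $w(b,t^Bg)\to0$ as $b\to b_0$ in $S$, uniformly in $g\in K$. So we may assume that all these points lie in a compact polydisc in $\Omega$, on which $\iota$ is definable. In particular
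\begin{equation}\label{eq:expansion}
s=\mu\circ\iota\big(z,\ (t_\nu^{1+B_\nu})_\nu,\ (t_\nu^{1-B_\nu})_\nu\big)\qquad\text{on }S,
\end{equation}
which is the expansion announced in the introduction.

For $b\in S$ let $\V_b^g$ be the local system of $E(b,t^Bg)$. It arises from $\V_b$ by cutting along the $\gamma_\nu$ and regluing by the $g_\nu$, as in Goldman's twist flows~\cite{Gol86}. By our normalization, the generalized eigenspaces of $B_\nu$ are those of the monodromy along $\gamma_\nu$. So $g_\nu$ is a polynomial in this monodromy. Hence regluing respects isomorphisms, and it gives an inclusion preserving bijection between the local subsystems of $\V_b$ and those of $\V_b^g$. It follows that $\V_b^g$ is semisimple and that
\[
K_0=\{g\in K\mid\V_b^g\cong\V_b\}=\{g\in K\mid[\V_b^g]=[\V_b]\}
\]
is a subgroup of $K$. It is closed, being defined by equalities of traces. It does not depend on $b$, since the $\V_b^g$ are the fibers of a local system on $\overline C_S$.

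\begin{lem}\label{lem:orth}
Let $\xi\in\mathfrak k$ satisfy $e^{iu\xi}\in K_0$ for all $u\in\R$. Then $\sum_\nu\tr(\xi_\nu H_\nu)=0$.
\end{lem}

\begin{proof}
Let $C'$ be the compact, possibly disconnected surface obtained by cutting $\overline C_b$ along the $\gamma_\nu$. Its oriented boundary is $\sum_\nu(\gamma_\nu^+-\gamma_\nu^-)$, where $\gamma_\nu^\pm$ are the two copies of $\gamma_\nu$. For an endomorphism $a$ of $\V_b|_{C'}$, write $a_\nu^\pm$ for its restrictions to $\gamma_\nu^\pm$. We view $g_\nu$ as a gluing map from $\gamma_\nu^-$ to $\gamma_\nu^+$; the opposite convention only changes the sign of $\xi$.

The algebraic group $\mathrm{Aut}(\V_b|_{C'})$ acts on the variety $\prod_\nu\mathrm{Aut}(\V_b|_{\gamma_\nu})$ of gluing data by $g_\nu\mapsto a_\nu^+g_\nu(a_\nu^-)^{-1}$. The gluing data which yield a local system isomorphic to $\V_b$ form the orbit of $1$. This orbit is a smooth locally closed subvariety and contains the curve $e^{iu\xi}$. Its tangent space at $1$ is the image of the Lie algebra. So there is $a\in\mathrm{End}(\V_b|_{C'})$ with
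\[
\xi_\nu=a_\nu^+-a_\nu^-\qquad\text{for all }\nu.
\]

Let $\W_\lambda\subset\V_b|_{C'}$ be the generalized $\lambda$-eigenspace of $a$. Taking $\log|\det|$ of its monodromy gives a homomorphism $H_1(C',\Z)\to\R$. Its value on $\gamma_\nu^\pm$ is $2\pi\tr(H_\nu\,|\,\W^\pm_{\lambda,\nu})$, where $\W^\pm_{\lambda,\nu}$ is the restriction of $\W_\lambda$ to $\gamma_\nu^\pm$. As the boundary of $C'$ is homologous to zero,
\[
\sum_\nu\big(\tr(H_\nu\,|\,\W^+_{\lambda,\nu})-\tr(H_\nu\,|\,\W^-_{\lambda,\nu})\big)=0.
\]
Multiply by $\lambda$ and sum over $\lambda$. Since $a_\nu^\pm$ commutes with $H_\nu$, the result is $\sum_\nu\tr((a_\nu^+-a_\nu^-)H_\nu)=0$.
\end{proof}

\section{Local non-abelian case}\label{sec:local}

We prove Theorem~\ref{thm:local}. Its first case is the one in which all $H_\nu$ vanish. We treat in turn definability over $\Rae$, arbitrary o-minimal structures and the energy.

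\begin{proof}[Proof of Theorem~\ref{thm:local}]
{\it Definability over $\Rae$.} Put $\kappa(b)=(|t_\nu(b)|^{iH_\nu})_\nu\in K$. By~\eqref{eq:zB} the map $b\mapsto t^B\kappa(b)^{-1}$ is definable on $S$. By Proposition~\ref{prop:mero}, so is
\[
\Phi\colon S\times K\to\mathrm M,\qquad\Phi(b,g)=[E(b,t^B\kappa(b)^{-1}g)]=[\V_b^{\kappa(b)^{-1}g}].
\]
In case (1) we have $\kappa=1$, so $s=\Phi(\,\cdot\,,1)$ is definable.

In case (2) the structure $(\Rae,s\circ c)$ defines the set
\[
\{(\tau,g)\mid\Phi(c(\tau),g)=s(c(\tau))\}=\{(\tau,g)\mid g\in\kappa(c(\tau))K_0\},
\]
where $\tau$ runs through a small interval $(0,\epsilon)$. Let $\chi$ be a character of $K$ which is trivial on $K_0$, and write $\chi(e^{i\xi})=e^{i\ell_\chi(\xi)}$ with $\ell_\chi$ a real linear form on $\mathfrak k$. As $\chi$ is semi-algebraic, our structure defines the function
\[
\chi(\kappa(c(\tau)))=e^{i\phi_\chi(\tau)},\qquad\phi_\chi(\tau)=\ell_\chi\big((H_\nu\log|t_\nu(c(\tau))|)_\nu\big).
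\]
The function $\phi_\chi$ itself is continuous and $\Rae$-definable. The forms $\ell_\chi$ span the annihilator of $\{\xi\mid i\xi\in\operatorname{Lie}K_0\}$. By Lemma~\ref{lem:orth} their span contains the form $\xi\mapsto\sum_\nu\tr(\xi_\nu H_\nu)$. So
\[
\sum_\nu\tr(H_\nu^2)\log|t_\nu(c(\tau))|
\]
is a linear combination of the $\phi_\chi$. It tends to $-\infty$, because all $t_\nu(c(\tau))$ tend to $0$, while the coefficients $\tr(H_\nu^2)$ are non-negative and not all zero. Hence the image of some $\phi_\chi$ contains a half-line. The structure then defines $u\mapsto e^{iu}$ on this half-line, and therefore it defines $\Z$.

\medskip

{\it Arbitrary o-minimal structures.} In case (2), let $c$ be semi-algebraic and suppose that $s\circ c$ is o-minimal. After replacing $\tau$ by a power of $\tau$, the coordinates of $c$ are convergent power series. Then $\log t_\nu(c(\tau))$ is the sum of $a_\nu\log\tau$ and a convergent power series, with integers $a_\nu\ge1$. Put $\xi=(a_\nu H_\nu)_\nu\in\mathfrak k$.

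The coordinates of $w(c(\tau),t^B)$ lie in $\sN$ and tend to $0$. The automorphism $F\mapsto F^u$ carries them to the coordinates of $w(c(\tau),t^Be^{iu\xi})$. So $\zeta=\iota(w(c(\tau),t^B))$ has coordinates in $\sN$, both $\zeta$ and $\zeta^u$ take values in $Z$, and
\begin{equation}\label{eq:twist}
\mu(\zeta(\tau))=[\V_{c(\tau)}],\qquad\mu(\zeta^u(\tau))=[\V_{c(\tau)}^{\exp(iu\xi)}].
\end{equation}

By o-minimality, $s\circ c$ stays for small $\tau$ in one affine open set $\mathrm M'\subset\mathrm M$. Let $\varphi_1,\ldots,\varphi_m$ generate its coordinate ring. The set $\mu^{-1}(\mathrm M')$ is a finite union of sets $Z\cap\{f_0\ne0\}$ on which $\varphi_j\circ\mu=f_j/f_0$, for polynomials $f_0,\ldots,f_m$. Choose one of them with $f_0(\zeta)\ne0$ in $\sN$. After multiplying all of $f_0,\ldots,f_m$ by $f_0$, we have $f_j=(\varphi_j\circ\mu)f_0$ on the whole of $\mu^{-1}(\mathrm M')$. Thus $f_j(\zeta)=(\varphi_j\circ s\circ c)f_0(\zeta)$, and Lemma~\ref{lem:osc} gives
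\[
f_j(\zeta^u)f_0(\zeta)=f_j(\zeta)f_0(\zeta^u).
\]
As $\sN$ is a domain, $f_0(\zeta)f_0(\zeta^u)$ is non-zero at arbitrarily small values of $\tau$. At these values the two points in~\eqref{eq:twist} lie in $\mathrm M'$ and coincide. So $e^{iu\xi}\in K_0$ for every $u\in\R$. Lemma~\ref{lem:orth} yields $\sum_\nu a_\nu\tr(H_\nu^2)=0$, which is a contradiction.

\medskip

{\it Energy.} On the annulus $N_{\nu,b}$ write $x=e^{-\rho+i\vartheta}$ and use the conformal metric $d\rho^2+d\vartheta^2$. The part between the collars is the cylinder $0\le\rho\le\Lambda$, where $\Lambda=-\log|t_\nu(b)|$.

In case (2), some $\gamma_\nu$ has a monodromy eigenvalue $\lambda$ with $|\lambda|\ne1$. Let $v$ be a corresponding multivalued flat section on the annulus. For every hermitian metric we have $\big|d\log|v|\big|\le|\psi|$, and $\log|v|$ changes by $\log|\lambda|$ along each circle $\rho=\text{const}$. By the Cauchy--Schwarz inequality
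\[
\|\psi\|^2_{L^2}\ge\frac{(\log|\lambda|)^2}{2\pi}\,\Lambda.
\]
So $\En(\V_b)\to\infty$ as $b\to b_0$.

In case (1) it suffices to exhibit metrics with bounded $\|\psi\|_{L^2}$. We use a two-sided variant of the usual model metric at a cusp, compare~\cite{Sim90}. Let $m(\rho)\ge1$ be a smooth function which differs by at most $1$ from $\max(1,\min(\rho,\Lambda-\rho))$, equals $1$ on the collars and satisfies $|m'|\le1$. Put $J=\mathrm{Diag}(m^{-1},\ldots,m^{-r})$, and declare the frame $\mathbf e_\nu|x|^{-B_\nu}J$ orthonormal on $N_{\nu,b}$. In this frame the connection matrix is
\[
J^{-1}dJ+i\,J^{-1}B_\nu J\,d\vartheta.
\]
The diagonal of $J^{-1}B_\nu J$ is real, so it does not contribute to the self-adjoint part $\psi$. The other entries of $J^{-1}B_\nu J$, and those of $J^{-1}dJ$, are $O(1/m)$. So the integral of $|\psi|^2$ over $N_{\nu,b}$ is at most a constant times $\int m^{-2}d\rho$, which is bounded independently of $\Lambda$.

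On the two collars our frame equals
\[
\mathbf e_\nu|x|^{-B_\nu},\qquad\text{respectively}\qquad\mathbf e'_\nu|y|^{B_\nu}e^{iB_\nu\arg t_\nu(b)}.
\]
Since $\arg t_\nu$ is bounded on $S$, the matrices of the metric in the frames $\mathbf e_\nu$ and $\mathbf e'_\nu$ are uniformly bounded there, together with their inverses and their first derivatives along the fibers. Interpolate between these metrics and a fixed smooth metric on $\mathcal V$, using fixed cut-off functions of $|x|$ and $|y|$ which are constant near the ends of the collars. For $b$ in a smaller polydisc, the region where the metric is not the one constructed on the annuli lies in a fixed compact subset of $\Sigma$. Its contribution to $\|\psi\|_{L^2}^2$ is therefore bounded as well. Hence $\En(\V_b)$ is bounded on $S$.
\end{proof}

\end{document}
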